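\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=1.25cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Hess}{Hess}

\title{Critical exponents for stochastic completeness, Lipschitz smoothing, and Bismut--Elworthy--Li's formula under exponentially integrable Ricci bounds}
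\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold of dimension $d\geq3$ with $\Ric\geq k$ for a continuous function $k$, and consider the condition
\[
\sup_{x\in M}\E\Big[\e^{\alpha\int_0^tk^-(X^x_s)/2\dd s}\,\One_{\{t<\zeta^x\}}\Big]<\infty
\]
on its Brownian motion. For $\alpha=1$, Braun and G\"uneysu derived from it stochastic completeness, a Bismut--Elworthy--Li formula, and $L^\infty$-$\mathrm{Lip}$-regularization of the heat flow. We show that $\alpha=(d-2)/(d-1)$ suffices for the first and the third property, and that it also yields the Feller property and Gaussian bounds for the heat kernel and its gradient. For stochastic completeness, $k^-$ may be replaced by $-k$, and a condition at a single starting point is enough. For $\alpha=1$ we extend the derivative formula to $L^p$, $1\leq p\leq\infty$, and obtain the optimal constant in the Lipschitz estimate.

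We then construct examples showing that these exponents cannot be lowered. This holds in every dimension $d\geq3$ for the regularization, for the derivative formula, and for the signed non-explosion criterion. For non-explosion under the condition on $k^-$ it holds in every dimension $d\geq5$.
\end{abstract}

\tableofcontents

\section{Main results}

Throughout, $(M,g)$ is a smooth, connected, noncompact, geodesically complete Riemannian manifold without boundary, of dimension $d\geq3$. Its distance is $\rho$, its open balls are $\B_R(x)$, and its measure is $\m$. We denote by $X^x$ Brownian motion started at $x$, with generator $\Delta/2$ and lifetime $\zeta^x$, by $(\sfP_t)_{t\geq0}$ its semigroup, and by $\sfp_t(x,y)$ the minimal heat kernel. We fix a continuous function $k\colon M\to\R$ and \emph{always assume $\Ric\geq k$ on $M$}. With $k^-:=\max\{-k,0\}$ and $\alpha>0$, put
\[
A^x_t:=\frac12\int_0^tk^-(X^x_s)\dd s,\qquad
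\sfK_t(\alpha):=\sup_{x\in M}\E\big[\e^{\alpha A^x_t}\,\One_{\{t<\zeta^x\}}\big].
\]

Braun and G\"uneysu \cite[Theorem 1.1]{BG} proved that if $\sfK_t(1)<\infty$ for all $t>0$, then $M$ is stochastically complete, Bismut--Elworthy--Li's formula holds for bounded functions, and $\sfP_t$ maps $L^\infty(M)$ to $\mathrm{Lip}(M)$. The exponent $1$ is the one which controls the heat flow on $1$-forms. We ask which exponent each of the three conclusions really needs. The answer involves the number
\[
\alpha_d:=\frac{d-2}{d-1}<1.
\]
The positive results are stated in Section \ref{S:pos}, and the examples showing their optimality in Section \ref{S:opt}. One case remains undecided; it is described in Section \ref{S:open}.

\subsection{Consequences of exponential integrability}\label{S:pos}

Our non-explosion criterion takes the positive part of $k$ into account and needs no uniformity in the starting point.

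\begin{theorem}\label{T:SC}
Let $\alpha\geq\alpha_d$, and suppose that one of the following holds:
\begin{enumerate}
\item for some $o\in M$ and some $\lambda>0$,
\[
\int_0^\infty\e^{-\lambda t/2}\,\E\Big[\e^{-\alpha\int_0^tk(X^o_s)/2\dd s}\,\One_{\{t<\zeta^o\}}\Big]\dd t<\infty;
\]
\item for some $T>0$,
\[
\sup_{x\in M}\E\Big[\e^{-\alpha\int_0^Tk(X^x_s)/2\dd s}\,\One_{\{T<\zeta^x\}}\Big]<\infty.
\]
\end{enumerate}
Then $M$ is stochastically complete.
\end{theorem}

The uniform condition on $k^-$, with the same exponent, gives much more. For $a,t>0$ write
\[
\sfG^a_t(x,y):=\m\big[\B_{\sqrt t}(x)\big]^{-1}\,\e^{-\rho^2(x,y)/(at)}.
\]

\begin{theorem}\label{T:Lip}
Suppose that $K:=\sfK_T(\alpha_d)<\infty$ for some $T>0$. Then $M$ is stochastically complete, and $(\sfP_t)_{t\geq0}$ has the Feller property. Moreover, there is a constant $C$ depending only on $d$ and $K$ such that for all $t\in(0,T]$,
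\begin{enumerate}
\item $C^{-1}\,\sfG^{1/C}_t(x,y)\leq\sfp_t(x,y)\leq C\,\sfG^C_t(x,y)$ for all $x,y\in M$,
\item $|\nabla_x\sfp_t(x,y)|\leq C\,t^{-1/2}\,\sfG^C_t(x,y)$ for all $x,y\in M$, and
\item $\|\nabla\sfP_tf\|_{L^p}\leq C\,t^{-1/2}\,\|f\|_{L^p}$ for all $p\in[1,\infty]$ and $f\in L^p(M)$.
\end{enumerate}
In particular, $\sfP_t\colon L^\infty(M)\to\mathrm{Lip}(M)$ is bounded for every $t>0$.
\end{theorem}

Since $C$ does not depend on $T$, the estimates hold for all times if $\sup_T\sfK_T(\alpha_d)<\infty$.

For the derivative formula, let $\sslash^x$ be the stochastic parallel transport along $X^x$, and let $W^x$ be the anti-development of $X^x$. Define $Q^x$, and $N^{x,\xi}$ for $\xi\in T_xM$, by
\[
\frac{\mathrm d}{\mathrm ds}Q^x_s=-\frac12\,(\sslash^x_s)^{-1}\,\Ric(X^x_s)\,\sslash^x_s\,Q^x_s,\quad Q^x_0=\mathrm{Id},\qquad
N^{x,\xi}_t:=\int_0^t\big\langle Q^x_s\xi,\mathrm dW^x_s\big\rangle.
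\]

\begin{theorem}\label{T:BEL}
Suppose that $\sfK_T(1)<\infty$ for some $T>0$. Let $t>0$, $x\in M$ and $\xi\in T_xM$.
\begin{enumerate}
\item For every $p\in[1,\infty]$ and $f\in L^p(M)$, the variable $f(X^x_t)\,N^{x,\xi}_t$ is integrable, and
\begin{equation}\label{E:BEL}
\big\langle\nabla\sfP_tf(x),\xi\big\rangle=\frac1t\,\E\big[f(X^x_t)\,N^{x,\xi}_t\big].
\end{equation}
\item For every $f\in L^\infty(M)$,
\[
|\nabla\sfP_tf(x)|\leq\sqrt{2/(\pi t)}\;\E\big[\e^{A^x_t}\big]\,\|f\|_{L^\infty}.
\]
\end{enumerate}
\end{theorem}

Equality holds in (ii) for $M=\R^d$, $k=0$, $f(x)=\operatorname{sgn}x_1$ and $x=0$.

We now compare these statements with earlier work.

Non-explosion under a constant lower Ricci bound is due to Yau \cite{Yau}. Bakry's proof \cite{Bakry} through the heat flow on $1$-forms underlies the criterion of \cite{BG}. A criterion with $\alpha=1$ which is only locally uniform in $x$ was given by Li \cite{Li}, and a nonsmooth counterpart appears in \cite{ERST}. We know of no earlier criterion of this type with an exponent below $1$.

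The Feller property under $\sfK_t(1)<\infty$ is left open in \cite{BG}. Gaussian bounds were obtained by Carron \cite{Carron} under a Euclidean Sobolev inequality and gaugeability with an exponent $\alpha>d-2$. They also follow from the theorem of Carron, Mondello and Tewodrose \cite{CMT}, who show that $M$ is bi-Lipschitz to a finite-dimensional $\mathrm{RCD}$ space if $\sup_x\E[A^x_{T\wedge\zeta^x}]<1/(d-2)$. By Khasminskii's lemma, Theorem \ref{T:Lip} applies as soon as this supremum is less than $(d-1)/(d-2)$.

The number $\alpha_d$ comes from the refined Kato inequality. Antonelli and Xu \cite{AX1,AX2} identified its reciprocal as the threshold for volume comparison and for connected sums under spectral Ricci bounds. The conformal change in Section \ref{S:conf} goes back to Shen and Ye \cite{SY}, and the resulting Riccati inequality is a form of that of Wylie and Yeroshkin \cite{WY}. Chan \cite{Chan}, building on \cite{Fuj}, recently used it for volume comparison and Poincar\'e inequalities on closed manifolds which carry a supersolution bounded above and below, with $\alpha>\alpha_d$. We therefore claim no novelty for the method of Lemma \ref{L:PI}. Gradient estimates for Green's functions under spectral Ricci bounds are proved in \cite{CCMMR}, and the passage from harmonic functions to heat kernels is studied in general in \cite{CJKS}. The new point in Theorem \ref{T:SC} is that the supersolution need not be bounded, either from above or away from zero.

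Formula \eqref{E:BEL} originates in \cite{Bismut,EL}, and our martingale is the one of \cite{DT}. In \cite{BG}, the formula is proved for $p=\infty$ under $\sfK_t(1)<\infty$, and for $p>1$ when $k^-$ is in the Kato class. The Lipschitz estimate there has $\sqrt8$ in place of $\sqrt{2/\pi}$.

\subsection{Optimality of the exponents}\label{S:opt}

\begin{theorem}\label{T:Opt}
Let $d\geq3$ and $\alpha>0$. In each of the following cases there is a complete $d$-dimensional manifold with the stated properties, $k$ being the lowest eigenvalue of $\Ric$.
\begin{enumerate}
\item If $\alpha<\alpha_d$: $\sfK_t(\alpha)<\infty$ for all $t$, and there is $f\in L^\infty(M)$ such that $\sfP_tf$ is not uniformly continuous for any $t>0$.
\item If $\alpha<\alpha_d$: $M$ is stochastically incomplete, although
\[
\sup_{t>0}\,\sup_{x\in M}\E\Big[\e^{-\alpha\int_0^tk(X^x_s)/2\dd s}\,\One_{\{t<\zeta^x\}}\Big]<\infty.
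\]
\item If $\alpha<\min\{\alpha_d,(d-2)/4\}$: $M$ is stochastically incomplete, although $\sup_{t>0}\sfK_t(\alpha)<\infty$.
\item If $\alpha<1$: $M$ is stochastically complete and $\sfK_t(\alpha)<\infty$ for all $t$, but for every $x\in M$ there is $\xi\in T_xM$ with $\E|N^{x,\xi}_t|=\infty$ for all $t>0$.
\end{enumerate}
\end{theorem}

In (iv), the right-hand side of \eqref{E:BEL} is undefined even for $f=1$. So the exponents in Theorems \ref{T:SC}, \ref{T:Lip} and \ref{T:BEL} are optimal in every dimension $d\geq3$. The minimum in (iii) equals $\alpha_d$ when $d\geq5$. In these dimensions we obtain a complete answer: finiteness of $\sfK_t(\alpha)$ implies stochastic completeness if and only if $\alpha\geq\alpha_d$, it implies Lipschitz smoothing if and only if $\alpha\geq\alpha_d$, and it implies the derivative formula if and only if $\alpha\geq1$.

The necks used for (i) and (ii) are close in spirit to the tunnels of \cite{AX2}. The main construction is that for (iii), where positive curvature is not allowed to compensate for anything.

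\subsection{Low dimensions}\label{S:open}

For $d\in\{3,4\}$ we do not determine the least $\alpha$ for which the condition on $k^-$ alone forces stochastic completeness. By the above it lies in $[1/4,1/2]$ if $d=3$, and in $[1/2,2/3]$ if $d=4$.

For $d=3$ the construction behind (iii) cannot reach $\alpha_3=1/2$. Indeed, if the manifold in Lemma \ref{L:sink} existed for some $\alpha\geq3/8$, even without rotational symmetry, then $u^4g$ would be a complete metric of nonnegative scalar curvature with a Schwarzschild end of negative mass. This is excluded by \cite{LUY}.

We do not discuss surfaces, for which any finite Dynkin bound on $k^-$ already gives a bi-Lipschitz metric with curvature bounded below \cite[Remark 3.5]{CMT}.

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants which may change from line to line. We drop the superscripts $x$ and $\xi$ when they are clear.

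\paragraph*{Feynman--Kac semigroups}
For continuous $v\colon M\to\R$ and Borel $f\geq0$, set
\[
\sfP^v_tf(x):=\E\Big[\e^{-\int_0^tv(X^x_s)/2\dd s}\,f(X^x_t)\,\One_{\{t<\zeta^x\}}\Big]\in[0,\infty].
\]
These operators are symmetric and form a semigroup. They are the increasing limits of the Dirichlet semigroups of $(\Delta-v)/2$ on an exhaustion $(D_j)$ of $M$ by smooth, connected, relatively compact domains.

\begin{lemma}\label{L:gauge}
Let $v$ be smooth, $\lambda>0$, and $u:=\frac12\int_0^\infty\e^{-\lambda t/2}\,\sfP^v_t1\dd t$.
\begin{enumerate}
\item If $u$ is finite at one point, then it is smooth and positive, and $\Delta u=(v+\lambda)u-1$.
\item If $\sfP^v_T1$ is bounded for some $T>0$, then \textnormal{(i)} applies for all large $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u(o)<\infty$; we may assume $o\in D_1$. Define $u_j$ like $u$, with killing on $\partial D_j$. The constant $1$ dominates a multiple of the first Dirichlet eigenfunction of $-\Delta+v+\lambda$ on $D_j$. Since $u_j(o)<\infty$, the corresponding eigenvalue is positive. Hence $u_j$ is smooth and solves the asserted equation in $D_j$. For $j\geq i$, the functions $u_j-u_i$ form an increasing sequence of nonnegative solutions of the homogeneous equation in $D_i$, bounded at $o$. Harnack's convergence theorem gives the claim.

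(ii) Let $\phi\geq0$ be a first Dirichlet eigenfunction of $-\Delta+v$ on $D_1$, with eigenvalue $\mu$. Then $\sfP^v_s\phi\geq\e^{-\mu s/2}\phi$. For $(j-1)T\leq t\leq jT$, symmetry gives
\[
\e^{-|\mu|T/2}\int\phi\,\sfP^v_t1\dd\m\leq\int\phi\,\sfP^v_{jT}1\dd\m\leq\|\sfP^v_T1\|_{\infty}^j\int\phi\dd\m.
\]
So $\int\phi\,u\dd\m<\infty$ for large $\lambda$.
\end{proof}

For continuous $u$, we say that $\Delta u\leq vu$ \emph{in the barrier sense} if near each $x$ there is a $C^2$ function $\bar u\geq u$ with $\bar u(x)=u(x)$ and $\Delta\bar u(x)\leq v(x)u(x)$.

\begin{lemma}\label{L:super}
Let $u$ and $v$ be continuous, with $0<\inf u\leq\sup u<\infty$ and $\Delta u\leq vu$ in the barrier sense. Then $\sfP^v_t1\leq\sup u/\inf u$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\delta>0$, and let $v'$ be smooth with $v\leq v'\leq v+\delta$. Let $h$ solve $2\partial_th=\Delta h-v'h$ in $D_j$, with Dirichlet conditions and an initial value $\phi\in C_c^\infty(D_j)$ such that $0\leq\phi\leq u$. Suppose that $\e^{-\delta t}h/u$ has a maximum larger than $1$ on $[0,t_0]\times\overline{D}_j$. It is attained at an interior point and a positive time. There $\partial_th\geq\delta h>0$, while comparison with a barrier gives $\Delta h\leq vh$, and thus $\partial_th\leq0$. So $h\leq\e^{\delta t}u$. Letting $\phi\uparrow u$, $j\to\infty$ and $\delta\downarrow0$, we get $\sfP^v_tu\leq u$.
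\end{proof}

\paragraph*{Doubling and Poincar\'e inequalities}
We use the following theorem of Grigor'yan and Saloff-Coste. See \cite{Grig}, \cite[Chapter 5]{SC} and \cite{Sturm}, and see \cite{HK} for the removal of the enlargement factor in the Poincar\'e inequality.

\begin{theorem}\label{T:GSC}
On a complete manifold, let $\nu=\phi\,\m$ with $\phi$ smooth and positive, and let $L=\phi^{-1}\operatorname{div}(\phi\nabla\,\cdot\,)$. Suppose that for some $\Lambda\geq1$, all $x$, all $R\leq2$ and all smooth $f$,
\begin{equation}\label{E:PI}
\nu[\B_{2R}(x)]\leq\Lambda\,\nu[\B_R(x)],\qquad
\inf_{a\in\R}\int_{\B_R(x)}|f-a|^2\dd\nu\leq\Lambda R^2\int_{\B_{\Lambda R}(x)}|\nabla f|^2\dd\nu.
\end{equation}
Then the following hold, with $\sfG$ defined in terms of $\nu$.
\begin{enumerate}
\item There is $C=C(\Lambda)$ such that the kernel $\mathsf q_t$ of $\e^{tL/2}$ with respect to $\nu$ satisfies, for all $t>0$,
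\[
\mathsf q_t\geq C^{-1}\e^{-Ct}\,\sfG_t^{1/C},\qquad
\mathsf q_t+t\,|\partial_t\mathsf q_t|\leq C\e^{Ct}\,\sfG^C_t.
\]
\item Let $R\leq1$ and $\lambda\geq0$, and let $v\geq0$ be locally Lipschitz with $Lv\geq-\lambda v$ weakly in $\B_R(x)$. Then $v(x)^2\leq C(\Lambda,\lambda)\,\nu[\B_R(x)]^{-1}\int_{\B_R(x)}v^2\dd\nu$.
\end{enumerate}
\end{theorem}

Property \eqref{E:PI} survives, with a new $\Lambda$, if the measure is multiplied by a function lying between two positive constants. If it holds for $\m$, then doubling and (i) give, for $t\leq t_0$ and $\rho(x,x')\leq\sqrt t$,
\begin{equation}\label{E:G}
\sfG^a_t(x',y)\leq C\,\sfG^{2a}_t(x,y),\qquad
\sfG^a_t(x,y)\leq C\,\sfp_{bt}(x,y).
\end{equation}
Here $C$ and $b\geq1$ depend only on $\Lambda$, $a$ and $t_0$. In particular, $\sfG^a_t(x,\cdot)$ is bounded, and its integral is at most $C$.

\paragraph*{Warped products}
For the metric $\mathrm ds^2+r(s)^2g_{\mathbb S^{d-1}}$, the eigenvalues of $\Ric$ are
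\begin{equation}\label{E:warp}
-(d-1)\frac{r''}r\qquad\text{and}\qquad-\frac{r''}r+(d-2)\,\frac{1-(r')^2}{r^2},
\end{equation}
and $\Delta u=r^{1-d}(r^{d-1}u')'$ for functions $u=u(s)$.

\section{Proof of Theorems \ref{T:SC}, \ref{T:Lip} and \ref{T:BEL}}

\subsection{Laplacian comparison for a conformal distance}\label{S:conf}

The dimension enters through the following refinement of Bochner's inequality.

\begin{lemma}\label{L:Boch}
Let $\alpha\geq\alpha_d$, and let $f$ be smooth on an open set on which $w:=|\nabla f|>0$. Denote by a prime the derivative in the direction $\nabla f/w$. Then
\[
w^2\Big(\frac{\Delta w^\alpha}{\alpha w^\alpha}-k\Big)\geq w\,(\Delta f)'-\frac2{d-1}\,w'\,\Delta f+\frac{(\Delta f)^2}{d-1}.
\]
\end{lemma}

\begin{proof}
We have $\Hess f(\nabla f/w,\cdot)=\mathrm dw$, and the trace of $\Hess f$ over $(\nabla f)^\perp$ is $\Delta f-w'$. Therefore
\begin{align*}
|\Hess f|^2&\geq(w')^2+2\big(|\nabla w|^2-(w')^2\big)+\frac{(\Delta f-w')^2}{d-1}\\
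&\geq\frac d{d-1}\,|\nabla w|^2-\frac2{d-1}\,w'\,\Delta f+\frac{(\Delta f)^2}{d-1}.
\end{align*}
Since $\alpha-2\geq-d/(d-1)$, we also have
\[
w^2\,\frac{\Delta w^\alpha}{\alpha w^\alpha}=\frac12\Delta w^2+(\alpha-2)|\nabla w|^2\geq\frac12\Delta w^2-\frac d{d-1}|\nabla w|^2.
\]
Now insert Bochner's inequality $\frac12\Delta w^2\geq|\Hess f|^2+w\,(\Delta f)'+kw^2$.
\end{proof}

Given $\alpha\geq\alpha_d$ and a smooth function $u>0$, define
\[
w:=u^{1/\alpha},\qquad\tilde g:=w^2g,\qquad k_u:=k-\frac{\Delta u}{\alpha u},\qquad\beta:=\frac{d-3}{d-1}.
\]
Note that $0\leq\beta<\min\{\alpha,1\}$. Let $r$ be the $\tilde g$-distance from a point $o$. The operators $\nabla$ and $\Delta$ continue to refer to $g$, so $|\nabla r|=w$ wherever $r$ is smooth.

\begin{lemma}\label{L:Ric}
Let $\gamma$ be a $\tilde g$-minimizing geodesic from $o$, parametrized by $g$-arclength $s$, such that $r$ is smooth near $\gamma_s$ for $s>0$. Along $\gamma$, the function $H:=w^{\beta-1}\Delta r$ satisfies
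\begin{equation}\label{E:Ric}
H'+\frac{H^2}{(d-1)\,w^\beta}\leq-w^\beta k_u.
\end{equation}
If $k_u\geq-\kappa$ for a constant $\kappa\geq0$, then for $0<\ell\leq s$,
\begin{equation}\label{E:Lap}
\Delta r(\gamma_s)\leq\Big(\frac{d-1}{\ell^2}+\kappa\Big)\,w(\gamma_s)^{1-\beta}\int_{s-\ell}^sw(\gamma_\tau)^\beta\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:Boch} to $f=r$. As $1-\beta=2/(d-1)$, it reads
\[
-w^2k_u\geq w^{2-\beta}H'+\frac{w^{2-2\beta}H^2}{d-1},
\]
which is \eqref{E:Ric}. For $\ell<s$ and $\varphi(\tau):=(\tau-s+\ell)/\ell$, we get on $[s-\ell,s]$
\[
(H\varphi^2)'\leq2H\varphi\varphi'-\frac{H^2\varphi^2}{(d-1)w^\beta}+\kappa w^\beta\leq\big((d-1)(\varphi')^2+\kappa\big)\,w^\beta.
\]
Integration gives \eqref{E:Lap}. The case $\ell=s$ follows by continuity.
\end{proof}

\subsection{Stochastic completeness}

The function $u$ from Lemma \ref{L:gauge} may be unbounded and may tend to zero. We first show that $\tilde g$ is complete nevertheless, using the term $-1$ in the equation for $u$. We then show that $\Delta\log r$ is bounded above, however large $u$ is.

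\begin{proof}[Proof of Theorem \ref{T:SC}]
Replacing $k$ by a smooth function between $k-1$ and $k$, and increasing $\lambda$, we may assume that $k$ is smooth. In both cases Lemma \ref{L:gauge} yields $\lambda>0$ and a smooth $u>0$ with $\Delta u=(\alpha k+\lambda)u-1$. Thus
\begin{equation}\label{E:ku}
k_u=\alpha^{-1}\big(w^{-\alpha}-\lambda\big)\geq-\lambda/\alpha.
\end{equation}

\textbf{Step 1.} \textit{The metric $\tilde g$ is complete.} Let $\gamma^j$ be a $\tilde g$-shortest curve from $o$ to $\partial\B_j(o)$, parametrized by $g$-arclength. The $\tilde g$-lengths of these curves increase to a limit $R^*$, and closed $\tilde g$-balls about $o$ of radius less than $R^*$ are compact. It suffices to show that $R^*=\infty$.

Suppose that $R^*<\infty$. Since $g$ is complete, a subsequence of $(\gamma^j)$ converges to a $\tilde g$-minimizing geodesic $\gamma\colon[0,\infty)\to M$ of unit $g$-speed with
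\[
\int_0^\infty w(\gamma_s)\dd s\leq R^*.
\]
Each $\gamma_s$ with $s>0$ is an interior point of a minimizing geodesic inside one of the compact balls above. Hence $r$ is smooth near $\gamma_s$, and \eqref{E:Ric} holds on $(0,\infty)$.

By \eqref{E:ku} and $\beta<\min\{\alpha,1\}$, there is a constant $C$ with $w^\beta k_u\geq1-Cw$. So $y(s):=-H(s)-C\int_s^\infty w(\gamma_\tau)\dd\tau$ satisfies
\[
y'\geq1+\frac{H^2}{(d-1)w^\beta}.
\]
For large $s$ we thus have $-H\geq y\geq1$, and then $(-1/y)'\geq w^{-\beta}/(d-1)$. It follows that $w^{-\beta}$ is integrable at infinity along $\gamma$. This is impossible, because $w(\gamma_s)\leq1$ outside a set of parameters of finite measure.

\textbf{Step 2.} \textit{An upper bound for $\Delta\log r$.} Let $x\notin\B_2(o)$, and let $\gamma\colon[0,s]\to M$ be $\tilde g$-minimizing from $o$ to $x$, with unit $g$-speed. Then $s\geq2$. Following Calabi, let $\bar r$ be the sum of $r(\gamma_{1/2})$ and the $\tilde g$-distance from $\gamma_{1/2}$. This function is smooth near $\gamma_\tau$ for $1/2<\tau\leq s$, and $\bar r\geq r$ with equality at $x$. By Jensen's inequality,
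\[
\int_{s-1}^sw(\gamma_\tau)^\beta\dd\tau\leq\Big(\int_{s-1}^sw(\gamma_\tau)\dd\tau\Big)^\beta\leq r(x)^\beta.
\]
We apply \eqref{E:Lap} with base point $\gamma_{1/2}$ and $\ell=1$. At $x$ this gives
\begin{equation}\label{E:log}
\Delta\log\bar r\leq\Big(d-1+\frac\lambda\alpha\Big)\Big(\frac wr\Big)^{1-\beta}-\Big(\frac wr\Big)^2\leq C_0,
\end{equation}
where $C_0$ depends only on $d$ and $\lambda/\alpha$.

\textbf{Step 3.} \textit{Conclusion.} By Lemma \ref{L:gauge} with $v=0$ and $\lambda=1$, the function $f(x):=\E[\e^{-\zeta^x/2}]$ is smooth and solves $\Delta f=f$. Suppose that $f^*:=\sup f>0$. The supremum is not attained, so $f^*>\max_{\overline\B_2(o)}f$. By Step 1, $r$ is proper. Hence, for small $\eps>0$, the function $f-\eps\log r$ attains its maximum over $M\setminus\B_2(o)$ at an interior point $x_\eps$, and $f(x_\eps)\to f^*$ as $\eps\to0$. The function $f-\eps\log\bar r$ also has a local maximum at $x_\eps$. By \eqref{E:log}, $f(x_\eps)=\Delta f(x_\eps)\leq\eps C_0$, a contradiction. Thus $f=0$, which is the claim.
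\end{proof}

\subsection{Gaussian bounds and Lipschitz smoothing}\label{S:Lip}

Assume the hypothesis of Theorem \ref{T:Lip}, and put $\alpha:=\alpha_d$. Rescaling the metric, we may suppose $T=1$. In this section $c$ and $C$ depend only on $d$ and $K$.

Theorem \ref{T:SC}, applied to the lower bound $-k^-$, shows that $M$ is stochastically complete. Hence $\sfK_t(\alpha)$ is nondecreasing in $t$, and $\sfK_t(\alpha)\leq K^{1+t}$ by the Markov property. Choose a smooth $k_0$ with $-k^--1\leq k_0\leq-k^-$. Then $1\leq\sfP^{\alpha k_0}_t1\leq\e^{t/2}K^{1+t}$. For $\lambda:=2+2\log K$, Lemma \ref{L:gauge} gives a smooth function $u$ with
\begin{equation}\label{E:u}
1/\lambda\leq u\leq K,\qquad\Delta u\leq(\alpha k_0+\lambda)\,u\leq(\alpha k+\lambda)\,u.
\end{equation}

\begin{lemma}\label{L:PI}
The measure $\m$ satisfies \eqref{E:PI} with $\Lambda=\Lambda(d,K)$.
\end{lemma}

\begin{proof}
The metric $\tilde g=w^2g$ is comparable to $g$, and $\tilde\m:=w^2\m$ is comparable to $\m$. It therefore suffices to prove \eqref{E:PI} for $(\tilde g,\tilde\m)$ and radii up to any given $R_0$; constants may now depend on $R_0$.

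Fix $o$, and write $\tilde\m=J(r,\theta)\dd r\dd\theta$ in $\tilde g$-polar coordinates about $o$. Since $\partial_r=w^{-2}\nabla r$, we have $\partial_r\log J=w^{-2}\Delta r$ before the cut locus. By \eqref{E:Lap} with $\ell=\min\{s,1\}$, this is at most $C(1+1/r)$. Hence $J(r,\theta)\leq CJ(tr,\theta)$ for $t\in[1/2,1]$ and $r\leq2R_0$ below the cut distance. Let $\gamma^{o,y}\colon[0,1]\to M$ be the minimizing $\tilde g$-geodesic from $o$ to $y$, which is unique for a.e.~$y$. For $\phi\geq0$, $t\in[1/2,1]$ and $R\leq2R_0$ we obtain
\begin{equation}\label{E:MCP}
\int_{\tilde\B_R(o)}\phi(\gamma^{o,y}_t)\dd\tilde\m(y)\leq C\int_{\tilde\B_{tR}(o)}\phi\dd\tilde\m.
\end{equation}
The choice $\phi=1$, $t=1/2$ gives doubling.

For the Poincar\'e inequality we use the segment argument of \cite{CC}. Let $B$ be a $\tilde g$-ball of radius $R\leq R_0$. Minimizing geodesics between points of $B$ stay in $2B$. By symmetry in the endpoints and \eqref{E:MCP},
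\begin{align*}
\iint_{B\times B}|f(o)-f(y)|^2\dd\tilde\m(y)\dd\tilde\m(o)
&\leq8R^2\int_{1/2}^1\iint_{B\times B}|\mathrm df|^2_{\tilde g}(\gamma^{o,y}_t)\dd\tilde\m(y)\dd\tilde\m(o)\dd t\\
&\leq CR^2\,\tilde\m[B]\int_{2B}|\mathrm df|^2_{\tilde g}\dd\tilde\m.\qedhere
\end{align*}
\end{proof}

So Theorem \ref{T:GSC} applies both to $\m$ and to $u^2\m$.

\begin{lemma}\label{L:grad}
For every $f\in C^\infty(M)$, $x\in M$ and $R\in(0,1]$,
\[
|\nabla f(x)|\leq C\Big(R^{-1}\sup_{\B_R(x)}|f|+R\sup_{\B_R(x)}|\Delta f|\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \textit{Harmonic functions.} Let $h$ be bounded and harmonic in $\B_R(x)$. By Lemma \ref{L:Boch}, $\omega:=|\nabla h|^\alpha$ satisfies $\Delta\omega\geq\alpha k\omega$ where it is positive. Put $v:=\omega/u$ and $L:=u^{-2}\operatorname{div}(u^2\nabla\,\cdot\,)$. On $\{v>0\}$, \eqref{E:u} gives
\[
Lv=u^{-2}(u\Delta\omega-\omega\Delta u)\geq-\lambda v.
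\]
For $\delta>0$, the locally Lipschitz function $\max\{v,\delta\}$ then satisfies the same inequality weakly in $\B_R(x)$. Apply Theorem \ref{T:GSC}(ii) on $\B_{R/2}(x)$ and let $\delta\downarrow0$. By Jensen's inequality, Caccioppoli's inequality and doubling,
\begin{equation}\label{E:harm}
|\nabla h(x)|^2\leq\frac C{\m[\B_{R/2}(x)]}\int_{\B_{R/2}(x)}|\nabla h|^2\dd\m\leq CR^{-2}\sup_{\B_R(x)}h^2.
\end{equation}

\textbf{Step 2.} \textit{Exit times.} As $M$ is complete and noncompact, there is $z$ with $\rho(x,z)=2R$. By the Gaussian lower bound and doubling, $\mathbb P[X^y_{R^2}\in\B_R(z)]\geq c$ for all $y\in\B_R(x)$. By the Markov property, the mean exit time from $\B_R(x)$ is at most $CR^2$.

\textbf{Step 3.} \textit{Iteration.} Let $R_j:=2^{-j}R$ and $S:=\sup_{\B_R(x)}|\Delta f|$. Let $h_j(y)$ be the expected value of $f$ at the exit point of $X^y$ from $\B_{R_j}(x)$. Then $h_j$ is harmonic in this ball, and $|h_j-f|\leq CR_j^2S$ there by Dynkin's formula and Step 2. Now \eqref{E:harm} gives
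\[
|\nabla h_0(x)|\leq CR^{-1}\sup_{\B_R(x)}|f|,\qquad|\nabla(h_{j+1}-h_j)(x)|\leq CR_jS.
\]
The interior gradient estimate for Poisson's equation in a fixed chart around $x$ shows that $|\nabla(h_j-f)(x)|=O(R_j)$ as $j\to\infty$, with a constant that may depend on $x$ and $f$. Hence $\nabla h_j(x)\to\nabla f(x)$, and summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lip}]
Stochastic completeness was shown above, and (i) is contained in Theorem \ref{T:GSC}. For (ii), apply Lemma \ref{L:grad} to $f=\sfp_t(\cdot,y)$ with $R=\sqrt t$. Here $\Delta f=2\partial_t\sfp_t(\cdot,y)$, so both suprema are controlled by Theorem \ref{T:GSC}(i) and \eqref{E:G}. By \eqref{E:G} again,
\begin{equation}\label{E:ptw}
|\nabla\sfP_tf|\leq Ct^{-1/2}\,\sfP_{bt}|f|
\end{equation}
for $f\in L^p(M)$, which gives (iii). Finally, for $f\in C_c(M)$ the bound $\sfp_t(x,y)\leq C\,\sfG^C_t(y,x)$ shows that $\sfP_tf$ vanishes at infinity. By density and the semigroup law, $\sfP_t$ preserves $C_0(M)$ for every $t>0$.
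\end{proof}

\subsection{Bismut--Elworthy--Li's derivative formula}

\begin{proof}[Proof of Theorem \ref{T:BEL}]
Since $M$ is stochastically complete, $\sfK_t(1)<\infty$ for all $t$, and Theorem \ref{T:Lip} applies with every $T$. Fix $t$, $x$ and a unit vector $\xi$. Constants may now depend on $M$, $k$ and $t$. By Gronwall's lemma, $|Q_s|\leq\e^{A_s}$.

\textbf{Step 1.} \textit{Bounded functions.} Let $f\in L^\infty(M)$. By Weitzenb\"ock's and It\^o's formulas, $Z_s:=\langle\nabla\sfP_{t-s}f(X_s),\sslash_sQ_s\xi\rangle$ is a local martingale on $[0,t)$. The covariation of $\sfP_{t-s}f(X_s)$ and $N_s$ has derivative $Z_s$. So
\[
(t-s)\,Z_s+\sfP_{t-s}f(X_s)\,N_s
\]
is a local martingale as well. By Theorem \ref{T:Lip}(iii), its first term is at most $C\sqrt{t-s}\,\e^{A_t}\|f\|_{L^\infty}$ in modulus. By the Burkholder--Davis--Gundy inequality, $\sup_{s\leq t}|N_s|$ is integrable. The process is thus a uniformly integrable martingale, and it converges to $f(X_t)N_t$ as $s\uparrow t$. This proves \eqref{E:BEL} for $p=\infty$.

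\textbf{Step 2.} \textit{The optimal constant.} Let $\Phi(y,\sigma):=\E|y+\sigma Y|$ for a standard normal variable $Y$. For $\sigma>0$,
\[
0\leq\partial_\sigma\Phi=\sigma\,\partial_y^2\Phi\leq\sqrt{2/\pi}.
\]
Put $\sigma_s:=\sqrt{t-s}\,\e^{A_s}$. By It\^o's formula, the drift of $\Phi(N_s,\sigma_s)$ is
\[
\tfrac12\,\partial_y^2\Phi\,\big(|Q_s\xi|^2-\e^{2A_s}\big)\dd s+\partial_\sigma\Phi\,\sqrt{t-s}\dd\e^{A_s}\leq\sqrt{2t/\pi}\dd\e^{A_s}.
\]
We have $\Phi(0,\sqrt t)=\sqrt{2t/\pi}$ and $\Phi(y,\sigma)\geq|y|$. Localization and Fatou's lemma therefore give $\E|N_t|\leq\sqrt{2t/\pi}\,\E[\e^{A_t}]$. Together with Step 1, this proves (ii).

\textbf{Step 3.} \textit{A Gaussian bound for $\sfS_\tau:=\sfP^{-k^-}_\tau$.} The construction of \eqref{E:u} also works with $\alpha=1$. It gives $u$, lying between two positive constants, with $\Delta u\leq(k_0+\lambda)u$. For $L:=u^{-2}\operatorname{div}(u^2\nabla\,\cdot\,)$ and $\phi\geq0$ we have $(\Delta-k_0-\lambda)(u\phi)\leq u\,L\phi$. Comparing the Dirichlet semigroups on an exhaustion, we get
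\[
\sfS_\tau\phi\leq\sfP^{k_0}_\tau\phi\leq\e^{\lambda\tau/2}\,u\,\e^{\tau L/2}(\phi/u).
\]
By Lemma \ref{L:PI} and Theorem \ref{T:GSC}, the kernel $\mathsf s_\tau$ of $\sfS_\tau$ satisfies $\sfp_\tau\leq\mathsf s_\tau\leq C\,\sfG^a_\tau$ on bounded time intervals. As $\rho^2(z,z')/2+2\rho^2(z',y)\geq\rho^2(z,y)/4$, it follows from \eqref{E:G} that for $\tau\leq t$,
\[
\Big(\int\mathsf s_\tau(z,z')\,\sfp_\tau(z',y)^2\dd\m(z')\Big)^{1/2}\leq C\,\sfG^{8a}_\tau(y,z)\leq C\,\sfp_{b\tau}(z,y).
\]
By Minkowski's inequality,
\begin{equation}\label{E:Mink}
\big(\sfS_\tau(\sfP_\tau|f|)^2\big)^{1/2}\leq C\,\sfP_{b\tau}|f|\leq C\,\sfS_{b\tau}|f|.
\end{equation}

\textbf{Step 4.} \textit{Unbounded functions.} Let $s<s'\leq t$. Apply It\^o's formula to $\e^{-(A_\cdot-A_s)}(N_\cdot-N_s)^2$ and drop the nonpositive drift term. This gives
\[
\E\big[\e^{-(A_{s'}-A_s)}(N_{s'}-N_s)^2\,\big|\,\F_s\big]\leq\e^{2A_s}\,(s'-s)\,\sfK_t(1).
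\]
By the conditional Cauchy--Schwarz inequality, every $h\geq0$ satisfies
\[
\E\big[h(X_{s'})\,|N_{s'}-N_s|\big]\leq C\sqrt{s'-s}\;\sfS_s\big[(\sfS_{s'-s}h^2)^{1/2}\big](x).
\]
Let $s_j:=t-2^{-j}t$ and $\tau_j:=s_{j+1}-s_j=t-s_{j+1}$ for $j\geq0$. For $f\in L^p(M)$, the last inequality with $h=\sfP_{\tau_j}|f|$ and \eqref{E:Mink} yield
\[
\E\big[|f(X_t)N_t|\big]\leq\sum_{j\geq0}\E\big[\sfP_{\tau_j}|f|(X_{s_{j+1}})\,|N_{s_{j+1}}-N_{s_j}|\big]\leq C\sum_{j\geq0}\sqrt{\tau_j}\;\sfS_{s_j+b\tau_j}|f|(x).
\]
The times $s_j+b\tau_j$ lie in $[t/2,(b+1)t]$. By Step 3, the sum is at most $C\int\sfG^C_t(x,y)|f(y)|\dd\m(y)$, which is finite. Finally, apply Step 1 to $f\,\One_{\{|f|\leq n\}}$ and let $n\to\infty$. The right-hand side of \eqref{E:BEL} converges by dominated convergence, and the left-hand side by \eqref{E:ptw}.
\end{proof}

\section{Proof of Theorem \ref{T:Opt}}

In this section $k$ is the lowest eigenvalue of $\Ric$. In each example, the integrability condition is obtained from Lemma \ref{L:super} by exhibiting a supersolution which lies between two positive constants.

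\subsection{Necks and the failure of Lipschitz smoothing}\label{S:neck}

Let $\alpha<\alpha_d$ and $b:=\alpha/(\alpha_d-\alpha)$. Fix a smooth, even, convex function $r\colon\R\to(0,\infty)$ with $r(s)=|s|$ for $|s|\geq1$. We call the resulting warped product the \emph{neck}, and $\{s=0\}$ its \emph{waist}. Since $|r'|\leq1$, \eqref{E:warp} gives $k=-(d-1)r''/r\leq0$, and $k$ vanishes where $r>1$. Moreover, $\Delta r^{2-d}=\alpha_d\,k\,r^{2-d}$. Hence $u:=1+b\,r^{2-d}$ satisfies
\begin{equation}\label{E:neck}
\Delta u-\alpha ku=\alpha k\,(r^{2-d}-1)\leq0.
\end{equation}
This inequality is scale invariant. On the neck scaled by $\delta$, the function $u$ has bounds independent of $\delta$, and on the two Euclidean parts it equals $1+b\,(\delta/|x|)^{d-2}$.

\begin{proof}[Proof of \textnormal{(i)} in Theorem \ref{T:Opt}]
For $j\geq2$ let $x_j:=(3j,0,\dots,0)$ and $\delta_j:=2^{-j}$. Replace each ball $\B_{\delta_j}(x_j)\subset\R^d$ by the part $\{s>-1\}$ of the neck, scaled by $\delta_j$. The result $M$ is complete. Define $u$ as above on the attached pieces, and on the rest of $M$ by
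\[
u(x):=1+b\sum_j\chi(|x-x_j|)\,\big(\delta_j/|x-x_j|\big)^{d-2}.
\]
Here $\chi$ is a smooth cutoff function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. By \eqref{E:neck}, $\Delta u\leq(-\alpha k^-+\lambda)u$ for some constant $\lambda$. So $\sfK_t(\alpha)<\infty$ for all $t$.

Let $f$ be the indicator function of the union of the sets $\{s>0\}$. Let $y_j^-$ be a point of the original $\R^d$ with $|y_j^--x_j|=\sqrt{\delta_j}$, and let $y_j^+$ be its mirror image across the $j$-th waist. Then $\rho(y_j^-,y_j^+)\leq2\sqrt{\delta_j}$. Euclidean Brownian motion started at distance $R$ from the center of a ball of radius $\delta$ hits that ball with probability $(\delta/R)^{d-2}$. Therefore
\[
\sfP_tf(y_j^+)\geq1-\delta_j^{(d-2)/2}\to1,\qquad
\sfP_tf(y_j^-)\leq\delta_j^{(d-2)/2}+\sum_{i\neq j}\Big(\frac{\delta_i}{|i-j|}\Big)^{d-2}\to0.\qedhere
\]
\end{proof}

\subsection{Explosion on a tree of spheres}

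\begin{proof}[Proof of \textnormal{(ii)} in Theorem \ref{T:Opt}]
\textbf{Step 1.} \textit{The building block.} Flatten three small disjoint caps of the unit sphere in $\R^{d+1}$, in a smooth, convex and rotationally symmetric way. The resulting manifold $\Sigma$ has $\Ric\geq0$. It contains points $z_1,z_2,z_3$ such that, for some radii $a_1<a_2<a_3$, the balls $\B_{a_3}(z_i)$ are disjoint and rotationally symmetric, the balls $\B_{a_1}(z_i)$ are flat, and $k=d-1$ outside $\bigcup_i\B_{a_2}(z_i)$.

Let $\Gamma_i$ be a smooth radial function on $\Sigma\setminus\{z_i\}$ which equals $\rho(z_i,\cdot)^{2-d}$ in $\B_{a_1}(z_i)$, is harmonic in $\B_{a_2}(z_i)\setminus\{z_i\}$, and is supported in $\B_{a_3}(z_i)$. Fix $\eps\in(0,a_1)$ so small that, for all $\eps_1,\eps_2,\eps_3\in(0,\eps]$,
\[
u:=1+b\sum_i\eps_i^{d-2}\,\Gamma_i\quad\text{satisfies}\quad u\geq1/2\quad\text{and}\quad\Delta u\leq\alpha ku.
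\]
This is possible because $\Delta u$ is nonzero only where $k=d-1$, and is $O(\eps^{d-2})$ there.

\textbf{Step 2.} \textit{The manifold.} Take the $3$-regular tree with a root, and label its edges by $1,2,3$ so that all three labels occur at each vertex. Let $\ell_j:=1/(j+j_0)$. To each vertex at distance $j$ from the root, assign a copy of $\Sigma$ scaled by $\ell_j$. An edge joining vertices at distances $j$ and $j+1$ is said to have \emph{level} $j$. If its label is $i$, remove the balls of radius $\eps\ell_{j+1}$ about $z_i$ from the two copies. Insert the part $\{|s|\leq1\}$ of the neck scaled by $\eps\ell_{j+1}$, using the same polar coordinates on both sides.

The functions from Step 1 and \eqref{E:neck} fit together to a smooth function $u$ on the resulting manifold $M$. It lies between two positive constants and satisfies $\Delta u\leq\alpha ku$, which gives the asserted bound. The waists of two adjacent edges of levels $j-1$ and $j$ are at distance at least $c\ell_j$. Since $\sum_j\ell_j=\infty$, $M$ is complete.

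\textbf{Step 3.} \textit{Explosion.} Start Brownian motion on a waist, and let $T_0:=0$. Let $T_{n+1}$ be the first time after $T_n$ at which it hits a waist other than the one visited at time $T_n$, and let $J_n$ be the level of the waist visited at time $T_n$.

Given $J_n=j$, the motion up to time $T_{n+1}$ takes place in a compact domain bounded by four waists. The two on one side of the central waist have level $j+1$. Of the two on the other side, at least one has level $j$, and the remaining one has level at least $j-1$. Rescale this domain by $1/\ell_j$. As $j_0\to\infty$, it converges smoothly, uniformly in $j$, to one of three domains, each of which is symmetric under reflection in its central waist. In the limit, each side is thus chosen with probability $1/2$, and each of the four waists with probability bounded below. For large $j_0$ it follows that
\[
\E[J_{n+1}-J_n\,|\,\F_{T_n}]\geq c>0,\qquad\E[T_{n+1}-T_n\,|\,\F_{T_n}]\leq C\ell_{J_n}^2.
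\]
By the strong law for martingales with bounded increments, $\liminf J_n/n\geq c$ a.s. Hence $\sum_n\ell_{J_n}^2<\infty$, and therefore $\sup_nT_n<\infty$ a.s. As $J_n\to\infty$, the lifetime is finite.
\end{proof}

\subsection{Explosion under a bound on the negative part}

Let $\alpha<\min\{\alpha_d,(d-2)/4\}$. We shall start from a complete manifold which is flat outside a very thin set, and on which Brownian motion explodes with positive probability without meeting that set. We then offset the curvature of the thin set by attaching many small ends. Seen from outside, the supersolution in \eqref{E:neck} has a positive pole at the neck. What we need instead is an end at which it has a negative pole.

\begin{lemma}\label{L:sink}
There are a smooth function $r\colon\R\to(0,\infty)$, with $r(s)=|s|$ for $s\leq-1$ and $r'(s)=1$ for large $s$, constants $c_0,c_1>0$, and a decreasing $C^2$ function $u=u(s)$ on the corresponding warped product, such that
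\[
\Delta u+\alpha k^-u=0,\qquad c_1\leq u\leq1,\qquad u(s)=1-c_0|s|^{2-d}\quad\text{for }s\leq-1.
\]
\end{lemma}

\begin{proof}
We use the variable $\tau$ with $\mathrm d\tau=\mathrm ds/r$, and denote $\tau$-derivatives by a dot. A smooth function $a(\tau)$ with $a=-1$ for $\tau\leq0$ and $a=1$ for $\tau\geq\tau_1$ determines a profile of the required form through $\log r=\int_0^\tau a$ and $s=-1+\int_0^\tau r$. Then $r'=a$, and by \eqref{E:warp},
\[
r^2k^-=V:=\max\big\{0,\ (d-1)\dot a,\ \dot a+(d-2)(a^2-1)\big\}.
\]
In terms of $y:=-\dot u/u$, the equation for $u$ reads
\begin{equation}\label{E:y}
\dot y=y^2-(d-2)\,a\,y+\alpha V.
\end{equation}
We take $y(0)=1$. As $V\geq0$, the solution stays positive.

It suffices to choose $a$ so that $y$ exists on $[0,\tau_1]$ and $y(\tau_1)<d-2$. Indeed, on each of the two Euclidean parts $u$ continues as a function $A+Br^{2-d}$. For $\tau\leq0$, the conditions $y(0)>0$ and $u(0)>0$ give $B<0<A$, and we normalize $A=1$. For $\tau\geq\tau_1$, the condition $0<y(\tau_1)<d-2$ gives $A,B>0$.

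The solution of \eqref{E:y} depends continuously on $a$ with respect to the $W^{1,1}$-norm on compact intervals. By mollification, it is thus enough to find a Lipschitz function $a$. We do so in three stages.

\textit{First stage.} Let $a$ increase linearly from $-1$ to $a_0>1$ in time $\delta$. As $\delta\to0$, the final value of $y$ tends to $1+\alpha(d-1)(a_0+1)$. Since $\alpha(d-1)<d-2$, we can fix $a_0$ large and then $\delta$ small so that $q:=y/a<d-2$ at the end of this stage.

\textit{Second stage.} Let $\dot a=a^2$. Then $V=(d-1)a^2$, and
\[
\frac{\mathrm dq}{\mathrm d\log a}=q^2-(d-1)q+\alpha(d-1).
\]
The right-hand side is negative at $q=d-2$ because $\alpha<\alpha_d$. At $q=(d-2)/2$ it is less than $-(d-2)/4$, because $\alpha<(d-2)/4$. By convexity it is negative in between. We can therefore end this stage at a finite value of $a$ with $q<(d-2)/2$.

\textit{Third stage.} Let $\eta:=(d-2)/4-\alpha>0$, and let $\dot a=-\eta$ until $a=1$. Now $V\leq(d-2)a^2$. At a time when $y=(d-2)a/2$, we would have
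\[
\dot y\leq-(d-2)\,\eta\,a^2<(d-2)\,\dot a/2.
\]
So the inequality $y<(d-2)a/2$ persists, and at the end $y<(d-2)/2$.
\end{proof}

We call the part $\{s>-1\}$ of this warped product the \emph{sink}.

\begin{lemma}\label{L:surg}
Let $U$ be a relatively compact open set in a $d$-dimensional manifold $(M_0,g_0)$, and let $g_0$ be flat on $U\setminus F$, where $F\subset U$ is compact. Within a compact subset of $U$, one can change $g_0$ to a metric $g_1\geq g_0/2$ and then replace finitely many flat balls by scaled sinks, so that the following holds. The modified set carries a continuous function $u$ with $c_1/2\leq u\leq1$, equal to $1$ near $\partial U$, such that $\Delta u\leq-\alpha k^-u$ in the barrier sense.
\end{lemma}

\begin{proof}
Let $R>0$ be small, and let $\{x_i\}$ be a maximal $R$-separated subset of $F$. Write $\rho_i$ for the $g_0$-distance from $x_i$. The sets $\{\rho_i<R\}$ cover $F$, and the sets $\{\rho_i<R/2\}$ are disjoint. On each of the latter, interpolate between $g_0$ and the Euclidean metric of normal coordinates at $x_i$, using a fixed cutoff function of $\rho_i/R$. This gives a metric $g_1$ which is Euclidean on $\{\rho_i\leq R/4\}$ and satisfies
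\[
|\nabla^j(g_1-g_0)|\leq CR^{2-j}\qquad\text{for }j=0,1,2.
\]
So the curvature of $g_1$ on $U$ is bounded independently of $R$. It vanishes where $\min_i\rho_i\leq R/4$ and where $\min_i\rho_i\geq R$. From now on, $\Delta$ and $k$ refer to $g_1$.

Fix a smooth function $\psi$ on $(0,3]$ such that $\psi(t)=-t^{2-d}$ for $t\leq1/8$, and such that $t^{d-1}\psi'(t)$ is positive and nonincreasing, with negative derivative on $[1/4,3]$. Let $\varphi_i:=1+R\,\psi(\rho_i/R)$. On $\{0<\rho_i\leq R/4\}$ we have $\Delta\varphi_i\leq0$ and $k=0$. On $\{R/4\leq\rho_i\leq3R\}$ we have, with $t=\rho_i/R$,
\[
\Delta\varphi_i=R^{-1}\,t^{1-d}\big(t^{d-1}\psi'\big)'(t)+O(R)\leq-c/R.
\]
For small $R$ it follows that $\Delta\varphi_i\leq-\alpha k^-\varphi_i$ on $\{0<\rho_i\leq3R\}$.

Define $\delta$ by $c_0\delta^{d-2}=R^{d-1}$. For small $R$ we have $\delta<R/8$, and $\varphi_i=1-c_0(\delta/\rho_i)^{d-2}$ on $\{\rho_i\leq R/8\}$. Replace each ball $\{\rho_i<\delta\}$ by the sink scaled by $\delta$. On the sinks let $u$ be the function of Lemma \ref{L:sink}, and elsewhere let
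\[
u:=1+R\,\psi\big(\min\{2,\min\nolimits_i\rho_i/R\}\big).
\]
The two definitions agree near the boundaries of the sinks. Where the minimum equals $\rho_i/R<2$, the function $\varphi_i$ is an upper barrier. Where it equals $2$, the metric is flat and a constant is an upper barrier. It remains to divide $u$ by its maximum $1+R\psi(2)$, which tends to $1$ as $R\to0$.
\end{proof}

\begin{proof}[Proof of \textnormal{(iii)} in Theorem \ref{T:Opt}]
\textbf{Step 1.} \textit{An almost flat surface with explosion.} We use a classical type of lacunary series. On the unit disc $\mathbb D\subset\mathbb C$ let
\[
\Theta(z):=1+\sum_{j\geq1}\frac{n_j}j\,z^{n_j},\qquad n_j:=100^j.
\]
On the annulus $\{\e^{-2/n_j}\leq|z|\leq\e^{-1/n_j}\}$, the $j$-th term has modulus at least $\e^{-2}n_j/j$. The moduli of the other terms add up to at most
\[
\frac{n_j}j\Big(\frac1{100}+\sum_{l\geq1}(l+1)\,100^{-l}+\sum_{l\geq1}100^l\,\e^{-100^l}\Big)\leq0.031\,\frac{n_j}j.
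\]
So $|\Theta|\geq n_j/(10j)$ on this annulus, whose width is at least $1/(2n_j)$. Since $\sum1/j=\infty$, every path leaving all compact subsets of $\mathbb D$ has infinite length for $|\Theta|\,|\mathrm dz|$. On the other hand, if $\beta$ is planar Brownian motion started at $0$ and $\tau$ is its exit time from $\mathbb D$, then
\begin{equation}\label{E:life}
\E\int_0^\tau|\Theta(\beta_s)|^2\dd s=\frac1\pi\int_{\mathbb D}|\Theta(z)|^2\log\frac1{|z|}\dd\mathcal L^2(z)\leq\frac12\Big(1+\sum_{j\geq1}\frac1{j^2}\Big)<\infty.
\end{equation}

Points are polar for $\beta$, and $\Theta(0)\neq0$. We can therefore surround the zeros of $\Theta$ by discs $D_1,D_2,\dots$, whose closures are disjoint and form a locally finite family in $\mathbb D$, such that $\beta$ avoids all $\overline D_j$ up to time $\tau$ with probability at least $1/2$. Let $\eta\geq0$ be smooth, positive at the zeros of $\Theta$, and supported in $\bigcup_jD_j$. With a flat torus $\mathbb T^{d-2}$, put
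\[
M_0:=\mathbb D\times\mathbb T^{d-2},\qquad g_0:=\big(|\Theta|^2+\eta\big)\,|\mathrm dz|^2+g_{\mathbb T^{d-2}}.
\]
This metric is complete. It is flat off the support of $\eta$, since $\log|\Theta|$ is harmonic there. By conformal invariance and \eqref{E:life}, Brownian motion on $M_0$ started above $0$ explodes, with probability at least $1/2$, without meeting the closure of any $U_j:=D_j\times\mathbb T^{d-2}$.

\textbf{Step 2.} \textit{Attaching the sinks.} Apply Lemma \ref{L:surg} in each $U_j$, and call the resulting manifold $M$. Nothing has changed outside $\bigcup_jU_j$, so $M$ is stochastically incomplete. Extending the functions of Lemma \ref{L:surg} by $1$, we obtain $u$ on $M$ with $c_1/2\leq u\leq1$ and $\Delta u\leq-\alpha k^-u$ in the barrier sense. Hence $\sfK_t(\alpha)\leq2/c_1$ for all $t$.

It remains to check that $M$ is complete. Let $\pi\colon M\to M_0$ be the identity off the sinks. On a sink of scale $\delta$, let $\pi(s,\theta):=\delta\max\{-s,0\}\,\theta$ in the normal coordinates of the removed ball. This map is Lipschitz, since $g_1\geq g_0/2$ and the profile in Lemma \ref{L:sink} is bounded away from zero. So every bounded subset of $M$ lies in the preimage of a compact set. Such a preimage is contained in the union of a compact set and finitely many complete Euclidean ends.
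\end{proof}

\subsection{Failure of the derivative formula}

\begin{proof}[Proof of \textnormal{(iv)} in Theorem \ref{T:Opt}]
\textbf{Step 1.} \textit{The manifold.} Fix $\sigma\in(1,1/\alpha)$, and let $\Delta_0$ be the Laplacian of $\mathbb C$. Let $\vartheta\leq1$ be a smooth, radial, superharmonic function on $\mathbb C$ with $\vartheta(z)=-\log|z|$ for $|z|\geq1$. Let $\chi$ be a smooth cutoff function which is supported in $\mathbb D$ and equals $1$ for $|z|\leq1/2$. For a large $j_0$ put
\[
h(z):=\sum_{j\geq j_0}\chi(z-3j)\Big(1+\frac1j\,\vartheta\big(\e^j(z-3j)\big)\Big).
\]
Then $0\leq h\leq1+1/j_0$. On the \emph{core} $\{|z-3j|\leq\e^{-j}\}$ we have $\Delta_0h\leq0$, with integral $-2\pi/j$. The function $h$ is harmonic on $\{\e^{-j}\leq|z-3j|\leq1/2\}$, and $\Delta_0h$ is bounded outside the union of the cores.

Let $\Sigma$ be $\mathbb C$ with the metric $\e^{-2\sigma h}|\mathrm dz|^2$, and let $M:=\Sigma\times\R^{d-2}$. The surface $\Sigma$ is bi-Lipschitz to the plane and recurrent, so $M$ is complete and stochastically complete. The Gauss curvature of $\Sigma$ is $\kappa=\sigma\e^{2\sigma h}\Delta_0h$. It is bounded above, and $k^-=\kappa^-$. For $u:=1+bh$ we have on the cores
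\[
\Delta u+\alpha k^-u=\e^{2\sigma h}\,\Delta_0h\,\big(b-\alpha\sigma(1+bh)\big).
\]
As $\alpha\sigma<1$, this is nonpositive if $j_0$ and $b$ are large. Off the cores, the left-hand side is bounded. So $\sfK_t(\alpha)<\infty$ for all $t$.

\textbf{Step 2.} \textit{On $\Sigma$, $\sfP^\kappa_t\One_B\equiv\infty$ for every $t>0$ and every disc $B$.} Fix $\theta\in(0,1)$ with $\sigma>1/(1-\theta)$. For large $j$, let $\psi_j$ equal $1$ on the $j$-th core, vanish for $|z-3j|\geq\e^{-\theta j}$, and be affine in $\log|z-3j|$ in between. Then
\[
\int_\Sigma\big(|\nabla\psi_j|^2+\kappa\psi_j^2\big)\dd\m=\frac{2\pi}j\Big(\frac1{1-\theta}-\sigma\Big)<0,\qquad
c\,\e^{-2j}\leq\|\psi_j\|_{L^2}^2\leq\pi\e^{-2\theta j}.
\]
Let $\tau:=t/3$. The spectral theorem for the Dirichlet problem on $\{|z-3j|<1\}$ and Jensen's inequality give
\[
\int\psi_j\,\sfP^\kappa_\tau\psi_j\dd\m\geq c\,\e^{-2j}\exp\big(c\,\tau\,\e^{2\theta j}/j\big).
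\]
Fix $z\in\Sigma$. Theorem \ref{T:GSC} applies to $\Sigma$, so both $\sfp_\tau(z,\cdot)$ and $\sfP_\tau\One_B$ are at least $c\,\e^{-Cj^2}\psi_j$, with constants independent of $j$. Since $\kappa$ is bounded above,
\[
\sfP^\kappa_t\One_B(z)\geq c\,\sfP_\tau\sfP^\kappa_\tau\sfP_\tau\One_B(z)\geq c\,\e^{-Cj^2}\int\psi_j\,\sfP^\kappa_\tau\psi_j\dd\m.
\]
The right-hand side tends to infinity with $j$.

\textbf{Step 3.} \textit{Non-integrability.} Let $\xi\in T_xM$ be a unit vector tangent to $\Sigma$, and let $Y$ be the $\Sigma$-component of $X^x$. Then $N_t=\int_0^tq_s\dd\beta_s$, where $q_s:=\e^{-\int_0^s\kappa(Y_r)/2\dd r}$ and $\beta:=\langle\xi,W\rangle$ is a real Brownian motion.

Choose a disc $B$ so far from the real axis that Brownian motion started in $B$ stays in $\{\operatorname{Im}z>1\}$ during time $t/2$ with probability at least $3/4$. If $Y$ stays in this flat region on $[t/2,t]$, then
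\[
N_t=N_{t/2}+q_{t/2}\,(\beta_t-\beta_{t/2}).
\]
There is $c>0$ such that, given $\F_{t/2}$, the right-hand side has modulus at least $c\sqrt t\,q_{t/2}$ with probability at least $3/4$. Consequently, by Step 2,
\[
\E|N_t|\geq\frac c2\sqrt t\;\E\big[q_{t/2}\,\One_B(Y_{t/2})\big]=\frac c2\sqrt t\;\sfP^\kappa_{t/2}\One_B(Y_0)=\infty.\qedhere
\]
\end{proof}

\end{document}
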